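\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Weighted restriction theorems on symmetric spaces]{Weighted Fourier restriction theorems on Riemannian symmetric spaces of noncompact type of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the weights for which the Fourier restriction inequality holds, locally uniformly in the real spectral parameter, on a Riemannian symmetric space of noncompact type of arbitrary rank. No radiality, monotonicity or regularity is assumed, and the answer is a Carleson condition at the Furstenberg boundary. In particular, the analogue of the Mizohata--Takeuchi conjecture, which is false in Euclidean space, holds on every such space. The main tool is a pointwise inequality: the normalized Poisson transform with real spectral parameter is dominated by a positive harmonic function. We also obtain Pitt's inequalities with non-radial weights and a maximal function characterization of the Poisson transforms of $L^t$ functions, $1<t<\infty$.
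\end{abstract}
\maketitle

\section{Introduction}

A weighted Fourier inequality measures how much decay of a function is needed to control the size of its Fourier transform. On $\R^N$ the model is Pitt's inequality $\|u\widehat f\|_q\le C\|vf\|_p$. When $u$ and $1/v$ are radial and non-increasing, the admissible pairs are known; see \cite{He84,JS84,Mu83} for $p\le q$ and \cite{ST25} for all exponents. Without such assumptions the problem is much harder. A basic case is the weighted restriction inequality, whose dual form is
\begin{equation}\label{eq:euc}
\int_{\R^N}\Big|\int_{S^{N-1}}F(b)e^{i\langle x,b\rangle}\,db\Big|^2w(x)\,dx\le C\|F\|_{L^2(S^{N-1})}^2 .
\end{equation}
The Mizohata--Takeuchi conjecture predicted that $C$ is controlled by the supremum of the integrals of $w$ over lines. This is true for radial $w$ \cite{BRV97,CS97}, but Cairo \cite{Cai25} showed that it is false in general. No geometric description of the weights in \eqref{eq:euc} is known.

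In this article we solve the corresponding problem on a Riemannian symmetric space $\X=G/K$ of noncompact type and of arbitrary rank $l$. Let $B=K/M$ be its Furstenberg boundary and $\widetilde f(\lambda,b)$ the Helgason Fourier transform. All notation is explained in Section~\ref{sec:prelim}. Kumar, Pusti, Rana and Singh \cite{KPRS} studied, in rank one, the inequality
\begin{equation}\label{eq:pitt}
\Big(\int_{\fa^*}\|\widetilde f(\lambda,\cdot)\|_{L^r(B)}^q\,u(\lambda)^q|c(\lambda)|^{-2}\,d\lambda\Big)^{1/q}\le C\|vf\|_{L^p(\X)}
\end{equation}
for $r=2$, together with its versions on complex lines. They deduced sufficient conditions, in terms of rearrangements, from the restriction theorem of Ray and Sarkar \cite{RS09}, and they found a necessary condition for radial weights. Rana and Ruzhansky \cite{RR24,RR25} obtained Paley's inequality and Pitt's inequalities with polynomial weights in every rank, with converse results in rank one.

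For real $\lambda$ there are two sharp restriction theorems. One is Kumar's $L^{2,1}$ estimate in rank one \cite{Ku14}. The other is the Agmon--H\"ormander type estimate conjectured by Strichartz \cite{Str89} and proved by Ionescu \cite{Io00} in rank one and by Kaizuka \cite{Ka16} in general. These results see a weight only through its rearrangement or a radial majorant.

To state our characterization, write $x=ke^{x^+}o$ with $x^+\in\overline{\fa^+}$. Define the \emph{shadow} of $x\in\X$ and the \emph{tent} over an open set $E\subset B$ by
\[
Q(x)=\{kM\in B:\ d(x,ke^{x^+}o)\le1\},\qquad T(E)=\{x\in\X:\ Q(x)\subset E\}.
\]
A weight is any measurable function $v:\X\to(0,\infty]$, and $f$ ranges over the bounded measurable functions of compact support. We denote by $D(x,\delta)$ the ball of centre $x$ and radius $\delta$.

\begin{theorem}\label{thm:weights}
Let $1<p,r<\infty$, let $v$ be a weight, and put $d\mu_v=\big(e^{-\rho(x^+)}/v(x)\big)^{p'}dx$. The following are equivalent.
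\begin{enumerate}
\item[(i)] For every $R>0$ there is $C_R$ such that, for all $f$ and all $\lambda\in\fa^*$ with $|\lambda|\le R$,
\[
|c(\lambda)|^{-1}\|\widetilde f(\lambda,\cdot)\|_{L^r(B)}\le C_R\|vf\|_{L^p(\X)} .
\]
\item[(ii)] For each $\lambda$ in some non-empty open subset of $\fa^*$ there is $C_\lambda$ such that $\|\widetilde f(\lambda,\cdot)\|_{L^r(B)}\le C_\lambda\|vf\|_{L^p(\X)}$ for all $f$.
\item[(iii)] The weight satisfies the relevant one of the following conditions:
\begin{align}
&\sup_{x\in\X}\ e^{(1-2/r)\rho(x^+)}\|1/v\|_{L^{p'}(D(x,1))}<\infty &&\text{if }p<r,\label{eq:Ca}\\
&\mu_v(T(E))\le C|E|\ \text{ for all open }E\subset B &&\text{if }p=r,\label{eq:Cb}\\
&b\mapsto\int_{\{x:\,b\in Q(x)\}}e^{2\rho(x^+)}d\mu_v(x)\ \text{ is in }L^{\frac{r'}{r'-p'}}(B)&&\text{if }p>r.\label{eq:Cc}
\end{align}
\end{enumerate}
\end{theorem}

The adjoint of $f\mapsto\widetilde f(\lambda,\cdot)$ is the Poisson transform $\cP_\lambda$. It takes the place of the extension operator in \eqref{eq:euc}, and its kernel oscillates. The theorem rests on the fact that $\cP_\lambda F$ nevertheless has a harmonic majorant. Let $\cH$ be the ordinary Poisson integral, which gives the harmonic extension from $B$ to $\X$. Let $I_w(\lambda)$, $w\in W$, be the normalized intertwining operators. They are unitary on $L^2(B)$ and bounded on $L^t(B)$ for $1<t<\infty$.

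\begin{theorem}\label{thm:major}
For every $R>0$ there is $C_R$ such that
\begin{equation}\label{eq:major}
|c(\lambda)|^{-1}|\cP_\lambda F(x)|\le C_R\,e^{-\rho(x^+)}\,\cH\Big(\sum_{w\in W}|I_w(\lambda)F|\Big)(x)
\end{equation}
for all $x\in\X$, all $\lambda\in\fa^*$ with $|\lambda|\le R$, and all $F\in L^t(B)$, $1<t<\infty$.
\end{theorem}

The trivial bound $|\cP_\lambda F|\le\cP_0|F|$ leads to the spherical function $\phi_0$ in place of $e^{-\rho(x^+)}$, and so loses a polynomial factor. Theorem~\ref{thm:major} removes this loss for all $F$ at once, up to the walls of the Weyl chamber. A first consequence is the Mizohata--Takeuchi inequality, with lines replaced by maximal flats.

\begin{corollary}\label{cor:MT}
For $|\lambda|\le R$, all $F\in L^2(B)$ and all Borel functions $w\ge0$ on $\X$,
\[
|c(\lambda)|^{-2}\int_\X|\cP_\lambda F|^2\,w\,dx\le C_R\Big(\sup_{k\in K}\int_\fa w(ke^Ho)\,dH\Big)\|F\|_{L^2(B)}^2 .
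\]
\end{corollary}

A second consequence describes the range of the Poisson transform.

\begin{theorem}\label{thm:range}
Let $1<t<\infty$ and let $\lambda\in\fa^*$ be regular. Let $\Psi$ be a joint eigenfunction of the invariant differential operators with the same eigenvalues as $\phi_\lambda$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Psi=\cP_\lambda F$ for some $F\in L^t(B)$.
\item[(ii)] $\Psi^*(kM):=\sup_{H\in\fa^+}e^{\rho(H)}|\Psi(ke^Ho)|$ belongs to $L^t(B)$.
\item[(iii)] $[\Psi]_t^t:=\sup_{T>1}T^{-l}\int_{D(o,T)}|\Psi(x)|^te^{(t-2)\rho(x^+)}dx$ is finite.
\end{enumerate}
In this case $|c(\lambda)|\,\|F\|_t\asymp\|\Psi^*\|_t\asymp[\Psi]_t$, uniformly for $|\lambda|\le R$. Moreover, for almost every $k\in K$,
\begin{equation}\label{eq:fatou}
e^{\rho(H)}\Psi(ke^Ho)-\sum_{w\in W}c(w\lambda)e^{iw\lambda(H)}I_w(\lambda)F(kM)\longrightarrow0
\end{equation}
as $\alpha(H)\to\infty$ for all simple roots $\alpha$.
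\end{theorem}

For $t=2$, the equivalence of (i) and (iii) is the theorem of Ionescu and Kaizuka. For hyperbolic spaces and $t\neq 2$, see \cite{BS02}. Sj\"ogren proved maximal theorems in arbitrary rank for positive Poisson kernels, including the case $\lambda=0$ \cite{Sj86,Sj88}. To our knowledge, the maximal estimate in (ii) is new in higher rank for every $t$.

Let us explain the method. In rank one the kernel of $\cP_\lambda$ is a truncated Calder\'on--Zygmund kernel, and maximal singular integrals are available. In higher rank it is singular along Schubert varieties, at $l$ independent scales, and the usual asymptotic expansions are not uniform in $F$. We do not estimate this kernel. The proof has three steps.

First, the functions $I_w(\lambda)F$ cannot all vanish on one open set unless $F=0$. Local uniqueness theorems of this kind are due to van den Ban and Schlichtkrull \cite{BS89}. We give a short proof, by reduction to rank one, of a version that is stable as $\lambda$ approaches the walls. Second, compactness turns uniqueness into an inequality with a small error term, which involves one more derivative than we control. Third, the dilations in $G$ recover this derivative, and the error is absorbed as in the real-variable theory of Hardy spaces \cite{FS72}.

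Because of the compactness argument, we obtain no bound for the growth of $C_R$ as $R\to\infty$. High-frequency restriction estimates in higher rank are a different problem; see \cite{HHH26}. For $q<\infty$, our results on \eqref{eq:pitt} concern weights $u$ of bounded support, and they give a characterization only when $p<r$ (Corollary~\ref{cor:pitt}).

The article is organized as follows. Section~\ref{sec:prelim} collects the background. Section~\ref{sec:unique} contains the uniqueness theorem, and Section~\ref{sec:major} the proof of Theorem~\ref{thm:major}. We prove Theorem~\ref{thm:weights} in Section~\ref{sec:weights} and give the applications in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on $\X$, on the exponents and on $R$, but never on $\lambda$ in the ball $|\lambda|\le R$. The conjugate exponent of $p$ is $p'$.

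\subsection{Riemannian symmetric spaces}
Our general references are \cite{Hel00,Hel08}. Let $G$ be a connected noncompact semisimple Lie group with finite centre, $K$ a maximal compact subgroup, $\X=G/K$ and $o=eK$. Put $|g|=d(o,go)$. Fix an Iwasawa decomposition $G=KAN$, written $g\in Ke^{H(g)}N$. Let $\fa^+$ be the positive chamber, $\Sigma_0^+$ the set of positive indivisible roots, $W$ the Weyl group, and $\rho$ the half sum of the positive roots with multiplicities. Let $M$ be the centralizer of $A$ in $K$, $P=MAN$, and $\overline N$ the group opposite to $N$. We denote by $H_0$ the element of $\fa$ on which every simple root equals $1$.

The boundary $B=K/M=G/P$ carries the $K$-invariant probability measure $db$, and $|E|$ is the measure of $E$. The norms in $L^t(B)$ are written $\|\cdot\|_t$. In polar coordinates,
\begin{equation}\label{eq:polar}
\int_\X f\,dx=\int_K\int_{\fa^+}f(ke^Ho)\,\Delta(H)\,dH\,dk,\qquad \Delta(H)\lesssim e^{2\rho(H)},
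\end{equation}
and $\Delta(H)\asymp e^{2\rho(H)}$ when $\alpha(H)\ge1$ for all simple $\alpha$.

Put $A(go,kM)=-H(g^{-1}k)$. Then $A(ke^Ho,kM)=H$ and
\begin{equation}\label{eq:lip}
|A(x,b)-A(y,b)|\le d(x,y),\qquad |x^+-y^+|\le d(x,y).
\end{equation}
For $g\in G$ and $\bar n\in\overline N$ we have
\begin{equation}\label{eq:cocycle}
A(go,g\bar nP)=H(g\bar n)-H(\bar n).
\end{equation}
By Kostant's convexity theorem, $x^+-A(x,b)$ lies in the closed cone $\Gamma$ dual to the positive chamber. On this cone $\rho(Y)\asymp|Y|$.

Let $\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\langle\lambda,\alpha\rangle$, so that $\varpi(w\lambda)=\det(w)\varpi(\lambda)$. We call $\lambda$ regular if $\varpi(\lambda)\ne0$. The Gindikin--Karpelevich formula gives $|c(\lambda)|^{-1}\asymp|\varpi(\lambda)|$ for real $\lambda$ with $|\lambda|\le R$. Together with \eqref{eq:cocycle} and the inequality $\rho(H(\bar n))\ge0$, it also gives Harish-Chandra's estimate
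\begin{equation}\label{eq:HC}
e^{(1-\varepsilon)\rho(x^+)}\int_Be^{(1+\varepsilon)\rho(A(x,b))}db\lesssim\int_{\overline N}e^{-(1+\varepsilon)\rho(H(\bar n))}d\bar n\lesssim\varepsilon^{-|\Sigma_0^+|}
\end{equation}
for $0<\varepsilon\le1$.

\subsection{Fourier and Poisson transforms}
From now on $\lambda\in\fa^*$ is real. The spherical principal series is the unitary representation
\[
\pi_\lambda(g)F(b)=e^{(-i\lambda+\rho)(A(go,b))}F(g^{-1}b)
\]
of $G$ on $L^2(B)$. The Fourier and Poisson transforms are
\[
\widetilde f(\lambda,b)=\int_\X f(x)e^{(-i\lambda+\rho)(A(x,b))}dx,\qquad
\cP_\lambda F(x)=\int_BF(b)e^{(i\lambda+\rho)(A(x,b))}db .
\]
Thus $\cP_\lambda F(go)=\langle F,\pi_\lambda(g)1\rangle$ and $\phi_\lambda=\cP_\lambda1$. The vector $1$ is cyclic for $\pi_\lambda$, so $\cP_\lambda$ is injective on $L^2(B)$. The Kunze--Stein phenomenon \cite{Co78,CGM93} yields
\begin{equation}\label{eq:KS}
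\|\cP_0F\|_{L^s(\X)}\le C_s\|F\|_2\qquad(s>2).
\end{equation}

For $m\in\mathbb Z$, let $\|\cdot\|_{(m)}$ be the norm of the Sobolev space $H^m(B)$ defined by the Casimir operator of $K$. A unitary operator that commutes with $K$ preserves all these norms.

\subsection{Intertwining operators}
Since $\phi_{w\lambda}=\phi_\lambda$, there is a unique unitary operator $I_w(\lambda)$ with $I_w(\lambda)\pi_\lambda(g)1=\pi_{w\lambda}(g)1$ for all $g$. It depends only on $\lambda$ and $w\lambda$, and it intertwines $\pi_\lambda$ with $\pi_{w\lambda}$. Moreover,
\[
\cP_{w\lambda}I_w(\lambda)=\cP_\lambda,\qquad I_{w'}(w\lambda)I_w(\lambda)=I_{w'w}(\lambda).
\]
For a simple root $\alpha$, let $G_\alpha\subset G$ be the associated subgroup of real rank one, and put $K_\alpha=K\cap G_\alpha$. We use the following standard facts \cite{KS71,KS80,Sch71}.
\begin{enumerate}
\item[(I1)] The map $F\mapsto\big((\lambda,b)\mapsto I_w(\lambda)F(b)\big)$ is continuous from $C^\infty(B)$ to $C^\infty(\fa^*\times B)$.
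\item[(I2)] The operator $I_{s_\alpha}(\lambda)$ acts separately on each fibre $kK_\alpha M/M$. There it is the intertwining operator of $G_\alpha$ whose parameter is the component of $\lambda$ along $\alpha$.
\item[(I3)] $\|I_w(\lambda)F\|_t\lesssim\|F\|_t$ for $1<t<\infty$ and $|\lambda|\le R$.
\end{enumerate}
In rank one, (I3) holds because $I_w(\lambda)$ is unitary and has a Calder\'on--Zygmund kernel with locally uniform constants \cite{KS71,CW71}. The general case follows from (I2) and the product formula above.

\subsection{Harmonic functions and shadows}
The Poisson integral and its maximal function are
\begin{gather*}
\cH F(go)=\int_Be^{2\rho(A(go,b))}F(b)\,db=\int_BF(gb)\,db,\\
\cM F(kM)=\sup_{H\in\fa^+}\cH|F|(ke^Ho).
\end{gather*}
By \eqref{eq:lip}, Harnack's inequality $\cH F(y)\le e^{2|\rho|d(x,y)}\cH F(x)$ holds for $F\ge0$. We need the following theorem of Sj\"ogren.

\begin{theorem}[\cite{Sj86}]\label{thm:sj}
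The operator $\cM$ is bounded on $L^t(B)$ for $1<t<\infty$.
\end{theorem}

\begin{lemma}\label{lem:shadow}
There is a neighbourhood $O=\overline N_0P/P$ of $eM$, with $\overline N_0\subset\overline N$ open and relatively compact, such that $ke^HO\subset Q(ke^Ho)$ for all $k\in K$ and $H\in\overline{\fa^+}$. Moreover,
\begin{equation}\label{eq:shadow}
|x^+-A(x,b)|\le1\quad(b\in Q(x)),\qquad |Q(x)|\asymp e^{-2\rho(x^+)},
\end{equation}
and, for $F\ge0$,
\begin{equation}\label{eq:sandwich}
e^{2\rho(x^+)}\int_{Q(x)}F\,db\lesssim\cH F(x)\lesssim\inf_{Q(x)}\cM F .
\end{equation}
\end{lemma}

\begin{proof}
Let $\overline N_0$ be the exponential of a small ball. For $\bar n\in\overline N_0$ and $H\in\overline{\fa^+}$, the element $e^H\bar ne^{-H}$ is again in $\overline N_0$. Its Iwasawa decomposition $\kappa an$ therefore has $a$ and $n$ close to $e$. Now $e^H\bar nP=\kappa P$ and
\[
e^{-H}\kappa e^H=\bar n\,(e^{-H}n^{-1}e^H)\,a^{-1},
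\]
where all three factors are close to $e$, uniformly in $H$. Hence $d(e^Ho,\kappa e^Ho)\le1$, which proves the inclusion.

The first part of \eqref{eq:shadow} follows from \eqref{eq:lip}. It gives $\cH\one_{Q(x)}(x)\asymp e^{2\rho(x^+)}|Q(x)|$, and the left side lies between $|O|$ and $1$. It also gives the first inequality in \eqref{eq:sandwich}. The second is Harnack's inequality.
\end{proof}

\section{A local uniqueness theorem}\label{sec:unique}

We start in rank one. To reach singular parameters later, we allow derivatives in the spectral variable.

\begin{lemma}\label{lem:rankone}
Let $\X$ have rank one, and identify $\fa^*$ with $\R$ by evaluation at $H_0$. Let $\mu_1,\dots,\mu_J$ be distinct real numbers, and let $\beta_{j,n}$ be finitely many continuous functions on $B$ that vanish on a common non-empty open set. Suppose that
\begin{equation}\label{eq:rel}
\sum_{j,n}\partial_\mu^n\big|_{\mu=\mu_j}\cP_\mu\beta_{j,n}(x)=0\qquad(x\in\X).
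\end{equation}
Then all the $\beta_{j,n}$ are zero.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector spanning the top exterior power of $\mathfrak n$ in the exterior algebra of $\mathfrak g$. Then $\|\Ad(g)\xi\|=e^{2\rho(H(g))}$. Put $y=e^{-\tau}$ and decompose $\Ad(k)\xi$ into weight vectors. We obtain
\[
\|\Ad(e^{-\tau H_0}k)\xi\|^2=y^{-4\rho}p(k,y),
\]
where $p$ is a polynomial in $y$ with coefficients continuous in $k$. Here $p(k,0)$ is the squared norm of the lowest weight component of $\Ad(k)\xi$. By the Bruhat decomposition it is positive for $k\notin M$. Thus
\[
e^{(i\mu+\rho)(A(k_0e^{\tau H_0}o,\,kM))}=y^{\rho+i\mu}\,p(k_0^{-1}k,y)^{-(\rho+i\mu)/4\rho}.
\]
Let $k_0M$ belong to the open set where the $\beta_{j,n}$ vanish. The last factor is then holomorphic in $y$ near $0$, uniformly for $kM$ in their supports. So \eqref{eq:rel} at $x=k_0e^{\tau H_0}o$ takes the form
\[
\sum_{j,n}y^{i\mu_j}(i\log y)^n\,g_{j,n}(y)=0
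\]
for small $y>0$, with $g_{j,n}$ holomorphic near $0$.

All the $g_{j,n}$ vanish. Otherwise their Taylor coefficients of lowest order would give a non-trivial sum $\sum a_{j,n}e^{-i\mu_j\tau}\tau^n$ that tends to $0$ as $\tau\to\infty$, which is impossible.

Suppose that some $\beta_{j,n}\ne0$, and take $n$ maximal for this $j$. Then
\[
y^{\rho+i\mu_j}g_{j,n}(y)=\cP_{\mu_j}\beta_{j,n}(k_0e^{\tau H_0}o).
\]
Hence the real-analytic function $\cP_{\mu_j}\beta_{j,n}$ vanishes on an open set, and so everywhere. This contradicts the injectivity of $\cP_{\mu_j}$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\X$ have arbitrary rank. Let $\lambda_j$ be regular, $\lambda_j\to\lambda_0$, and $F_j\to F$ in $C^\infty(B)$. Suppose that on some non-empty open set $O'\subset B$,
\[
\varpi(\lambda_j)^{-1}I_w(\lambda_j)F_j\to0\quad\text{pointwise, for every }w\in W.
\]
Then $F=0$.
\end{proposition}

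\begin{proof}
For $\Phi\in C^\infty(\fa^*)$ and regular $\lambda$, put
\[
S_\lambda(\Phi,F)=\sum_{w\in W}\frac{\Phi(w\lambda)}{\varpi(w\lambda)}I_w(\lambda)F=\frac1{\varpi(\lambda)}\sum_{w\in W}\det(w)\,\Phi(w\lambda)\,I_w(\lambda)F .
\]
If $\lambda$ is fixed by a reflection $s$, the terms $w$ and $ws$ in the last sum cancel. By (I1), this sum is therefore smoothly divisible by $\varpi$. So $S_\lambda(\Phi,F)$ extends smoothly to all $\lambda$, and it depends continuously on $(\lambda,\Phi,F)$.

Define $\beta(b)[\Phi]=S_{\lambda_0}(\Phi,F)(b)$. By l'H\^opital's rule, $\beta(b)$ is a finite combination of derivatives of point masses on $W\lambda_0$, with coefficients that are smooth in $b$. The hypothesis gives $\beta(b)=0$ for $b\in O'$. Let $\Omega\subset K$ be the interior of $\{k:\beta(kM)=0\}$. It is non-empty and right $M$-invariant. We claim that $\Omega K_\alpha=\Omega$ for every simple root $\alpha$.

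For $x\in G_\alpha o$ and $k'\in K_\alpha$, put $e_{x,k'}(\mu)=e^{(i\mu+\rho)(A(x,k'M))}$. This is the Poisson kernel of $G_\alpha$, and it depends only on the component of $\mu$ along $\alpha$. By (I2), for $F'\in C^\infty(B)$ and $k\in K$,
\[
\int_{K_\alpha}e_{x,k'}(\mu)\,F'(kk'M)\,dk'=\int_{K_\alpha}e_{x,k'}(s_\alpha\mu)\,\big(I_{s_\alpha}(\mu)F'\big)(kk'M)\,dk' .
\]
Let $h\in C^\infty(\fa^*)$ depend only on the component orthogonal to $\alpha$. Apply the last identity with $\mu=w\lambda$ and $F'=I_w(\lambda)F$. It shows that the terms $w$ and $s_\alpha w$ cancel in
\[
\int_{K_\alpha}S_\lambda(h\,e_{x,k'},F)(kk'M)\,dk'.
\]
Letting $\lambda\to\lambda_0$, we obtain
\[
\int_{K_\alpha}\beta(kk'M)[h\,e_{x,k'}]\,dk'=0\qquad(x\in G_\alpha o).
\]
For fixed $h$ and $k$ this is a relation of the form \eqref{eq:rel} for the group $G_\alpha$. If $k\in\Omega$, its coefficients vanish for $k'$ near $e$. By Lemma~\ref{lem:rankone}, $\beta(kk'M)[h\Phi_1]=0$ for all $k'\in K_\alpha$ and all smooth functions $\Phi_1$ of the component along $\alpha$. The products $h\Phi_1$ separate distributions, so $\beta(kk'M)=0$. The set $\Omega K_\alpha$ is open, and the claim follows.

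By the Bruhat decomposition, $K$ is generated by $M$ and the groups $K_\alpha$. Hence $\Omega=K$ and $\beta=0$. Finally, take $\Phi=\varpi\Phi_0$, where $\Phi_0(\lambda_0)=1$ and $\Phi_0=0$ at the other points of $W\lambda_0$. Since $I_w(\lambda_0)$ is the identity when $w\lambda_0=\lambda_0$, we get
\[
0=\beta[\Phi]=\#\{w:\ w\lambda_0=\lambda_0\}\,F .\qedhere
\]
\end{proof}

Compactness makes this statement quantitative. Recall the set $O$ from Lemma~\ref{lem:shadow}.

\begin{corollary}\label{cor:obs}
For every integer $m\ge0$ and all $\varepsilon,R>0$, there is $C$ such that
\[
\|F\|_{(-m-1)}\le\varepsilon\|F\|_{(-m)}+\frac C{|\varpi(\lambda)|}\sum_{w\in W}\|I_w(\lambda)F\|_{L^1(O)}
\]
for all $F\in L^2(B)$ and all regular $\lambda$ with $|\lambda|\le R$.
\end{corollary}

\begin{proof}
If not, there are $\lambda_j$ and $F_j$ with $\|F_j\|_{(-m-1)}=1$, $\|F_j\|_{(-m)}\le1/\varepsilon$ and
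\[
|\varpi(\lambda_j)|^{-1}\|I_w(\lambda_j)F_j\|_{L^1(O)}\to0\qquad(w\in W).
\]
By Rellich's theorem we may assume that $\lambda_j\to\lambda_0$ and that $F_j\to F\ne0$ in $H^{-m-1}(B)$. Choose $\psi\in C^\infty(K)$ and a non-empty open set $O'$ such that $\psi*F\neq0$ and $(\operatorname{supp}\psi)^{-1}O'\subset O$. Here $\psi*F(b)=\int_K\psi(k)F(k^{-1}b)\,dk$.

Then $\psi*F_j\to\psi*F$ in $C^\infty(B)$. Since $I_w(\lambda_j)$ commutes with $K$,
\[
\sup_{O'}|I_w(\lambda_j)(\psi*F_j)|\le C_\psi\|I_w(\lambda_j)F_j\|_{L^1(O)}.
\]
Proposition~\ref{prop:unique} gives $\psi*F=0$, a contradiction.
\end{proof}

\section{Harmonic majorization of Poisson transforms}\label{sec:major}

The next lemma recovers the derivative lost in Corollary~\ref{cor:obs}. It is an elementary relative of the fact that eigenfunctions of exponential growth have distribution boundary values \cite{BS87}.

\begin{lemma}\label{lem:dilate}
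For every $L>0$ there is an integer $m\ge0$ such that, for $F\in L^2(B)$ and $|\lambda|\le R$,
\[
\|F\|_{(-m)}\lesssim\sup_{g\in G}e^{-L|g|}\|\pi_\lambda(g^{-1})F\|_{(-m-1)} .
\]
\end{lemma}

\begin{proof}
Denote the supremum by $\mathcal S$. Fix a non-zero $\chi\in C_c^\infty(O)$ with $\chi\ge0$. For $j\ge0$ put $a_j=e^{jH_0}$ and
\[
\gamma_j=\int_B\pi_0(a_j)\chi\,db=\langle\chi,\pi_0(a_j^{-1})1\rangle\gtrsim e^{-j|\rho||H_0|}.
\]
The average of $\pi_0(ka_j)\chi$ over $k\in K$ is the constant $\gamma_j$. Hence every $\psi\in C^\infty(B)$ can be written as
\begin{equation}\label{eq:atoms}
\psi=\frac1{\gamma_j}\int_K\psi\cdot\pi_0(ka_j)\chi\,dk=\frac1{\gamma_j}\int_K\pi_\lambda(ka_j)\psi^{j,k}\,dk,
\end{equation}
where, with $g=ka_j$,
\[
\psi^{j,k}(b)=\chi(b)\,\psi(gb)\,e^{i\lambda(A(go,gb))}.
\]
In the coordinates $b=\exp(Z)P$ on $O$ we have $gb=k\exp(\Ad(a_j)Z)P$. By \eqref{eq:cocycle},
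\[
A(go,gb)=jH_0+H\big(\exp(\Ad(a_j)Z)\big)-H(\exp Z).
\]
The linear map $\Ad(a_j)$ has norm at most $e^{-j}$ on the Lie algebra of $\overline N$. So the chain rule gives, uniformly in $j$ and $k$,
\begin{equation}\label{eq:rescale}
\|\psi^{j,k}\|_{(m+1)}\lesssim\max_{0\le n\le m+1}e^{-jn}\|\psi\|_{C^n(B)} .
\end{equation}

Now let $\|\psi\|_{(m)}\le1$. Write $\psi=\sum_{j\ge0}\psi_j$, where $\psi_j$ is the spectral component on which the square root of one plus the Casimir operator lies in $[e^j,e^{j+1})$. Sobolev's inequality gives $\|\psi_j\|_{C^n}\lesssim e^{j(n+\dim B-m)}$. Apply \eqref{eq:atoms} and \eqref{eq:rescale} to $\psi_j$, with the same index $j$. We obtain
\[
|\langle F,\psi_j\rangle|\lesssim e^{j(|\rho|+L)|H_0|}\,e^{j(\dim B-m)}\,\mathcal S .
\]
This is summable if $m>\dim B+(|\rho|+L)|H_0|$, and the lemma follows by duality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:major}}]
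The left side of \eqref{eq:major} vanishes for singular $\lambda$, so let $\lambda$ be regular. By density and (I3) we may assume that $F\in L^2(B)$. Put $L=3|\rho|$ and take $m$ from Lemma~\ref{lem:dilate}. For $x=go$ define
\begin{gather*}
U(x)=\|\pi_\lambda(g^{-1})F\|_{(-m)},\qquad V(x)=\|\pi_\lambda(g^{-1})F\|_{(-m-1)},\\
h(x)=|\varpi(\lambda)|^{-1}e^{-\rho(x^+)}\,\cH\Big(\sum_w|I_w(\lambda)F|\Big)(x).
\end{gather*}
The first two do not depend on the choice of $g$, because $K$ acts isometrically. By unitarity, $U\le\|F\|_2$. By \eqref{eq:lip} and Harnack's inequality,
\begin{equation}\label{eq:step0}
h(y)\le e^{Ld(x,y)}h(x).
\end{equation}
Lemma~\ref{lem:dilate}, applied to $\pi_\lambda(g^{-1})F$, gives
\begin{equation}\label{eq:step1}
U(x)\le C_1\sup_{y\in\X}e^{-Ld(x,y)}V(y).
\end{equation}

Next choose the representative $g=ke^{x^+}$, so that $gO\subset Q(x)$. By the intertwining property and Lemma~\ref{lem:shadow},
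\begin{align*}
\|I_w(\lambda)\pi_\lambda(g^{-1})F\|_{L^1(O)}&=\big\langle\pi_0(g^{-1})|I_w(\lambda)F|,\one_O\big\rangle\\
&=\int_{gO}e^{\rho(A(x,b))}|I_w(\lambda)F(b)|\,db\\
&\lesssim e^{-\rho(x^+)}\,\cH|I_w(\lambda)F|(x).
\end{align*}
Corollary~\ref{cor:obs}, with $\varepsilon=1/(2C_1)$, therefore yields
\begin{equation}\label{eq:step2}
V(x)\le\frac1{2C_1}U(x)+C_2\,h(x)\qquad(x\in\X).
\end{equation}

Let $U^*(x)=\sup_ye^{-Ld(x,y)}U(y)$, which is finite. We use \eqref{eq:step1} and the triangle inequality, and then \eqref{eq:step2} and \eqref{eq:step0}:
\[
U^*(x)\le C_1\sup_{y\in\X}e^{-Ld(x,y)}V(y)\le\tfrac12U^*(x)+C_1C_2\,h(x).
\]
Thus $U^*\le2C_1C_2h$. Finally,
\[
|\cP_\lambda F(x)|=|\langle\pi_\lambda(g^{-1})F,1\rangle|\le U(x)\le U^*(x),
\]
and $|c(\lambda)|^{-1}\asymp|\varpi(\lambda)|$.
\end{proof}

\section{Necessary and sufficient conditions on the weight}\label{sec:weights}

Throughout this section $s=p'$ and $t=r'$. By duality, the inequality $\|\widetilde f(\lambda,\cdot)\|_r\le C\|vf\|_{L^p(\X)}$ is equivalent to
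\begin{equation}\label{eq:dual}
\big\|e^{\rho(x^+)}\cP_\lambda F\big\|_{L^s(\mu_v)}\le C\|F\|_t\qquad(F\in L^t(B)).
\end{equation}
We show that each statement of Theorem~\ref{thm:weights} is equivalent to the embedding
\begin{equation}\label{eq:embed}
\|\cH F\|_{L^s(\mu_v)}\lesssim\|F\|_t .
\end{equation}

\subsection{Carleson measures}
The following argument is modelled on the classical ones of Carleson, Duren and Luecking \cite{Ca62,Du69,Lu91}, and of Chang \cite{Ch79} on the bidisc.

\begin{proposition}\label{prop:carleson}
The embedding \eqref{eq:embed} is equivalent to statement {\rm(iii)} of Theorem~\ref{thm:weights}.
\end{proposition}

\begin{proof}
Write $\mu=\mu_v$ and $\theta=s/t$. First let $\theta\ge1$, that is, $p\le r$. We claim that \eqref{eq:embed} is equivalent to
\begin{equation}\label{eq:tent}
\mu(T(E))\lesssim|E|^\theta\quad\text{for all open }E\subset B.
\end{equation}
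Necessity follows from $\cH\one_E\gtrsim1$ on $T(E)$. Conversely, let $F\ge0$ and $E_j=\{\cM F>2^j\}$. These sets are open. By \eqref{eq:sandwich}, $\{\cH F>C2^j\}\subset T(E_j)$. Hence, by Theorem~\ref{thm:sj},
\[
\int(\cH F)^sd\mu\lesssim\sum_{j\in\mathbb Z}2^{js}|E_j|^\theta\le\Big(\sum_j2^{jt}|E_j|\Big)^\theta\lesssim\|F\|_t^s .
\]
This proves the claim and settles the case $p=r$.

For $\theta>1$, condition \eqref{eq:Ca} says that $\mu(D(x,1))\lesssim e^{-2\theta\rho(x^+)}$. It follows from \eqref{eq:embed} with $F=\one_{Q(x)}$. Conversely, assume \eqref{eq:Ca}, and let $T'=\{y:d(y,T(E))<1\}$. By \eqref{eq:shadow} and \eqref{eq:lip}, $\cP_0\one_E(y)\gtrsim e^{-\rho(y^+)}$ on $T'$. Fubini's theorem and \eqref{eq:KS} now give
\[
\mu(T(E))\lesssim\int_{T'}\mu(D(y,1))\,dy\lesssim\int_\X(\cP_0\one_E)^{2\theta}dy\lesssim|E|^\theta ,
\]
which is \eqref{eq:tent}.

Finally let $\theta<1$, and let $S$ be the function in \eqref{eq:Cc}. Its exponent there is $(t/s)'$. By \eqref{eq:shadow} and \eqref{eq:sandwich}, for $F\ge0$,
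\[
\int(\cH F)^sd\mu\lesssim\int_B(\cM F)^sS\,db\lesssim\|F\|_t^s\,\|S\|_{(t/s)'} .
\]
Conversely, let $g\ge0$ and $F=(\cM g)^{1/s}$. Applying \eqref{eq:sandwich} to $g$ and to $F$ gives $\cH F\gtrsim(\cH g)^{1/s}$. So \eqref{eq:embed} implies
\[
\int_BgS\,db\lesssim\int\cH g\,d\mu\lesssim\int(\cH F)^sd\mu\lesssim\|\cM g\|_{t/s}\lesssim\|g\|_{t/s},
\]
and therefore $S\in L^{(t/s)'}(B)$.
\end{proof}

\subsection{A lower bound for Poisson transforms}
For a fixed $\lambda$, the function $\cP_\lambda F$ may vanish even when $F>0$. It cannot be small for all $\lambda$ in an open set.

\begin{lemma}\label{lem:lower}
Let $\Lambda\subset\fa^*$ be non-empty, bounded and open. There is $c_\Lambda>0$ such that, for all $x\in\X$ and all measurable $E\supset Q(x)$,
\[
e^{\rho(x^+)}\int_\Lambda|\cP_\lambda\one_E(x)|\,d\lambda\ge c_\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_{x,E}$ be the image of the measure $\one_E(b)\,e^{\rho(x^++A(x,b))}db$ under the map $b\mapsto Y=x^+-A(x,b)$. It is a positive measure on the cone $\Gamma$, and
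\[
e^{(\rho-i\lambda)(x^+)}\cP_\lambda\one_E(x)=\int e^{-i\lambda(Y)}d\sigma(Y)=\widehat\sigma(\lambda).
\]
By \eqref{eq:shadow}, $\sigma(\{|Y|\le1\})\gtrsim1$. By \eqref{eq:HC} with $\varepsilon=1/T$, we have $\sigma(\{|Y|\le T\})\lesssim T^{|\Sigma_0^+|}$ for $T\ge1$. Both bounds are uniform in $x$ and $E$.

If the lemma fails, there are such measures $\sigma_j$ with $\widehat\sigma_j\to0$ in $L^1(\Lambda)$. By the two bounds, a subsequence converges as tempered distributions to a non-zero measure $\sigma$ on $\Gamma$. Then $\widehat\sigma=0$ on $\Lambda$.

Since $\sigma$ is supported in $\Gamma$, its Fourier transform is the boundary value of a holomorphic function on the tube over the negative chamber. A holomorphic function on such a tube is zero if its distributional boundary value vanishes on an open set \cite[Theorem 2-17]{SW64}. Hence $\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weights}}]
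Assume (iii). Then \eqref{eq:embed} holds by Proposition~\ref{prop:carleson}. Theorem~\ref{thm:major} and (I3) give \eqref{eq:dual} with constant $C_R|c(\lambda)|$, which is (i). Clearly (i) implies (ii).

Assume (ii). For each $n$, the set of $\lambda$ for which the inequality holds with constant $n$ is closed. By Baire's theorem, \eqref{eq:dual} holds with one constant on some non-empty bounded open set $\Lambda$. Let $F\ge0$ be bounded and put $E_j=\{\cM F>2^j\}$. With independent random signs $\epsilon_j$, define
\[
F_\epsilon=\sum_{j\in\mathbb Z}\epsilon_j2^j\one_{E_j},\qquad\text{so that}\quad|F_\epsilon|\le2\cM F .
\]
By \eqref{eq:sandwich}, for each $x$ there is $j$ with $Q(x)\subset E_j$ and $2^j\gtrsim\cH F(x)$. Jensen's inequality in the other signs gives
\[
\mathbb E\,|\cP_\lambda F_\epsilon(x)|\ge2^j|\cP_\lambda\one_{E_j}(x)|.
\]
So Lemma~\ref{lem:lower} yields
\[
\cH F(x)\lesssim\mathbb E\int_\Lambda e^{\rho(x^+)}|\cP_\lambda F_\epsilon(x)|\,d\lambda .
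\]
Take norms in $L^s(\mu_v)$. Minkowski's inequality, \eqref{eq:dual} and Theorem~\ref{thm:sj} give
\[
\|\cH F\|_{L^s(\mu_v)}\lesssim\|\cM F\|_t\lesssim\|F\|_t.
\]
By monotone convergence \eqref{eq:embed} holds for all $F\in L^t(B)$, and Proposition~\ref{prop:carleson} gives (iii).
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The Mizohata--Takeuchi inequality and the range of the Poisson transform}
Theorems~\ref{thm:major} and~\ref{thm:sj} and (I3) give the maximal estimate
\begin{equation}\label{eq:max}
\|(\cP_\lambda F)^*\|_t\lesssim|c(\lambda)|\,\|F\|_t\qquad(1<t<\infty,\ |\lambda|\le R).
\end{equation}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:MT}}]
By \eqref{eq:polar},
\[
\int_\X|\cP_\lambda F|^2w\,dx\lesssim\int_K\big((\cP_\lambda F)^*(kM)\big)^2\int_{\fa^+}w(ke^Ho)\,dH\,dk .
\]
Now apply \eqref{eq:max} with $t=2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:range}}]
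By \eqref{eq:max}, (i) implies (ii). By \eqref{eq:polar}, $[\Psi]_t\lesssim\|\Psi^*\|_t$, so (ii) implies (iii).

For the remaining implication we use two classical facts \cite{Hel08,BS87}. Every $K$-finite joint eigenfunction is $\cP_\lambda F$ with $F$ $K$-finite. For such $F$ and regular $\lambda$, the limit \eqref{eq:fatou} holds uniformly in $k$.

Assume (iii), and let $\psi_n\ge0$ be a $K$-finite approximate identity on $K$. The averages $\Psi_n(x)=\int_K\psi_n(k)\Psi(k^{-1}x)\,dk$ satisfy $[\Psi_n]_t\le[\Psi]_t$, and $\Psi_n=\cP_\lambda F_n$ with $F_n$ $K$-finite. Let $\fa_T$ be the set of $H$ with $|H|<T$ and $\alpha(H)\ge1$ for all simple $\alpha$. Since $w\lambda\ne\lambda$ for $w\ne e$, \eqref{eq:fatou} gives
\[
c(\lambda)F_n(kM)=\lim_{T\to\infty}\frac1{|\fa_T|}\int_{\fa_T}e^{(\rho-i\lambda)(H)}\Psi_n(ke^Ho)\,dH .
\]
H\"older's inequality and \eqref{eq:polar} yield $|c(\lambda)|\,\|F_n\|_t\lesssim[\Psi]_t$. A weak limit point $F$ of $(F_n)$ in $L^t(B)$ satisfies $\cP_\lambda F=\Psi$ and the same bound. This proves (i) and the equivalence of the norms.

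Finally, \eqref{eq:fatou} extends from $K$-finite functions to all of $L^t(B)$, almost everywhere, by \eqref{eq:max}, (I3) and density.
\end{proof}

\subsection{Pitt's inequality with non-radial weights}

\begin{corollary}\label{cor:pitt}
\leavevmode
\begin{enumerate}
\item Let $1<p<r<\infty$ and $0<q<\infty$. Let $u\ge0$ have bounded support and satisfy $0<\int u^q|c|^{q-2}d\lambda<\infty$. Then Pitt's inequality \eqref{eq:pitt} holds for a weight $v$ if and only if \eqref{eq:Ca} holds.
\item Let $w>0$ satisfy $\int_{T(E)}w(x)e^{-2\rho(x^+)}dx\lesssim|E|$ for all open $E\subset B$. Then, for $2\le q<\infty$,
\[
\Big(\int_{|\lambda|\le R}\|\widetilde f(\lambda,\cdot)\|_2^q\,|c(\lambda)|^{-q}\,d\lambda\Big)^{1/q}\lesssim\big\|w^{\frac1q-\frac12}f\big\|_{L^2(\X)} .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Sufficiency follows by integrating statement (i) of Theorem~\ref{thm:weights}. For necessity, let $u$ be supported in $\{|\lambda|\le R\}$ with $R\ge1$, and let $f\ge0$ be supported in $D(x,1/R)$. By \eqref{eq:lip}, the phase $\lambda(A(\cdot,b))$ differs by at most $1$ on this ball from its value at $x$. Hence $|\widetilde f(\lambda,b)|\gtrsim e^{\rho(x^+)}\int f$ for $b\in Q(x)$. By \eqref{eq:shadow}, inequality \eqref{eq:pitt} gives
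\[
e^{(1-2/r)\rho(x^+)}\int_\X f\,dy\lesssim\|vf\|_{L^p(\X)}.
\]
Taking the supremum over $f$ and covering $D(x,1)$ by smaller balls, we obtain \eqref{eq:Ca}.

(2) For $q=2$ the inequality follows from the Plancherel theorem. Its version for $q=\infty$ is Theorem~\ref{thm:weights} with $p=r=2$ and $v=w^{-1/2}$. Interpolation with change of measure gives the other exponents.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Condition \eqref{eq:Cb} is strictly weaker than the Mizohata--Takeuchi condition. In rank one, let $w=v^{-2}$ be the indicator function of the unit tube around a geodesic through $o$, and let $p=r=2$. A point $x\in T(E)$ satisfies $e^{-2\rho(x^+)}\lesssim|E|$, so summing along the tube gives \eqref{eq:Cb}. The integral of $w$ along the geodesic is infinite.
\item In higher rank it is not enough to test \eqref{eq:Cb} on single shadows. On a product of two hyperbolic planes, this is the content of Carleson's counterexample \cite{Ca74}.
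\item The norm equivalence in Theorem~\ref{thm:range} shows that the factor $|c(\lambda)|^{-1}$ in Theorem~\ref{thm:major} is sharp as $\lambda$ approaches the walls.
\end{enumerate}
\end{remark}

\end{document}
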